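# Topology Change on Every Cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every compact four-dimensional cobordism between nonempty orientable spaces is shown to carry a smooth vacuum solution of first order general relativity. The tetrad is invertible near the boundary and almost everywhere inside, the boundary is spacelike, and the curvature is bounded. Horowitz obtained such solutions when all boundary components cover one common space. If only the initial and final spaces are prescribed, the degeneracy can be confined to finitely many two-surfaces.

## 1. Introduction

Wheeler's proposal that space can change its topology [1] faces two classical obstacles. Geroch [2] showed that a compact, time oriented Lorentzian spacetime joining spaces of different topology contains closed timelike curves. Tipler, and later Borde [3], showed that energy and genericity conditions exclude such spacetimes altogether.

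Much of the later work gives up the field equations. One can keep the metric invertible and accept causality violation and exotic matter [4]. Even then, the existence of spinors imposes the Gibbons–Hawking selection rule [5], which forbids $S^3\to S^3\sqcup S^3$ and $S^3\to S^1\times S^2$. Alternatively, one can use a Morse function to put a causal, slightly degenerate metric on any cobordism [6], without solving Einstein's equation.

Horowitz [7] kept the vacuum equations by writing them in terms of four one-forms $e^a$ and a Lorentz connection $\omega^{ab}$:

$$\epsilon_{abcd}\,e^b\wedge R^{cd}=0,\qquad e^{[a}\wedge De^{b]}=0. \tag{1}$$

Here $R=d\omega+\omega\wedge\omega$ and $D=d+\omega$. Where $e$ is invertible, (1) says that $\eta_{ab}e^ae^b$ is Ricci flat and $\omega$ is its Levi-Civita connection. Horowitz observed that (1) is preserved under pull back by any smooth map, and used this to construct topology changing solutions. Other solutions of (1), degenerate on open sets, have been studied since [8]. This paper determines which transitions (1) allows between ordinary initial and final data.

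## 2. The Role of the Boundary Data

Any four-manifold can be mapped into Minkowski space, and so carries solutions of (1). On a closed boundary component, however, the induced metric cannot be positive definite everywhere. To describe a transition between ordinary universes, we need an invertible tetrad near a spacelike boundary.

Horowitz achieved this by mapping into a spacetime $\Sigma\times\mathbb R$, with each boundary component covering $\Sigma$. The boundary components then have a common universal cover, their degrees must balance, and the interpolating manifold must admit the required map. He noted that the method cannot split a three-sphere in two. He also suggested that a universe should be able to split into parts which are not locally identical. I know of no later result that removes these restrictions. The main result of this paper removes all of them.

**Theorem 1.** *Let $M$ be a compact connected smooth four-manifold whose boundary is the disjoint union of nonempty closed orientable three-manifolds $S$ and $S'$. Then there are globally defined $C^\infty$ one-forms $e^a,\omega^{ab}$ on $M$ which solve (1), with the following properties.*

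*(a) The tetrad is invertible near $\partial M$, and $S$ and $S'$ are spacelike. If $M$ is oriented, $\det e>0$ near $\partial M$.*

*(b) $e^0=dt$, where $t=-\varepsilon$ on $S$, $t=\varepsilon$ on $S'$, and $|t|<\varepsilon$ elsewhere.*

*(c) The tetrad is invertible outside the union of a smooth hypersurface and a finite set.*

*(d) $De^a=0$ and $R^{ab}=\frac12C^{ab}{}_{cd}\,e^c\wedge e^d$, where the functions $C^{ab}{}_{cd}$ are smooth on all of $M$.*

The spaces $S$ and $S'$ may be disconnected, and $M$ need not be spin or orientable. The hypothesis on the boundary is necessary, because a global invertible tetrad orients a neighborhood of it. By (b), $t$ increases along every future directed causal curve. By (d), all polynomial invariants of the curvature are bounded.

If we may choose $M$, the degenerate set can be made smaller.

**Theorem 2.** *Any two nonempty closed oriented three-manifolds are joined by a compact connected oriented cobordism carrying a smooth symmetric tensor $g$ and a smooth function $t$, with the following properties.*

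*(a) Outside finitely many disjoint two-spheres and two-tori in the interior, $g$ is a Ricci flat Lorentz metric and $dt$ is timelike.*

*(b) The initial and final spaces are the minimum and maximum sets of $t$.*

*(c) Near each exceptional surface, $g$ is the pull back of a nondegenerate vacuum metric by a branched double cover. In particular, the curvature is bounded.*

To prove Theorem 1, we build $S$ and $S'$ from the same pieces (Section 3) and put vacuum data on the pieces (Section 4). We then assemble the pieces into a target space with so little topology that every $M$ maps to it (Section 5). Theorem 2 is proved in Section 6.

## 3. Building Different Spaces from the Same Pieces

We use three classical facts.

- A closed connected orientable three-manifold with a ball removed immerses in $\mathbb R^3$ [9].
- Any two immersions of $S^2$ in $\mathbb R^3$ are joined by a path of immersions [10].
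- Every diffeomorphism of $S^2$ extends over the ball [11].

In this section a *sphere* is an immersion $f:S^2\to\mathbb R^3$, up to orientation preserving reparametrization. Let $n_f$ be its oriented unit normal. The map $N_f(p,r)=f(p)+r\,n_f(p)$ is an immersion for $|r|\le\delta$ if $\delta$ is small.

Let $Y$ be a closed oriented three-manifold. Remove the interiors of $m$ disjoint closed balls to obtain $Y^\circ$. We call $(f_1,\dots,f_m)$ a *hole list* for $Y$ if there is an orientation preserving immersion $\Phi:Y^\circ\to\mathbb R^3$ whose boundary spheres are the $f_j$, with normals pointing into $Y^\circ$. The order of the list does not matter, and repetitions are allowed.

**Lemma 1.** *Any finite collection of nonempty closed oriented three-manifolds has a common hole list.*

*Proof.* We begin with three observations.

*(i) Holes can be shrunk.* Write $f\prec b$ if there is an immersed shell $S^2\times[0,1]$ with boundary spheres $f$ and $b$, where $n_f$ points into the shell and $n_b$ points out of it. If $b$ occurs in a hole list, gluing this shell to $Y^\circ$ replaces $b$ by $f$. Adding a collar does not change $Y$.

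*(ii) Any two spheres are joined by a chain.* By this we mean a sequence $f_0,\dots,f_n$ together with spheres $b_i$ such that

$$f_{i-1}\prec b_i,\qquad f_i\prec b_i\qquad(1\le i\le n).\tag{2}$$

Indeed, every sphere $f'$ sufficiently $C^1$ close to a given $f$ is a graph $r=r(p)$, with $|r|<\delta$, in the coordinates $N_f$. The region above the graph shows that $f'\prec N_f(\cdot,\delta)$. Now cover a path of immersions by finitely many such neighborhoods and subdivide it. (Replacing a regular homotopy by a zigzag of shells is an idea found in Poénaru's work [12].)

*(iii) Any hole can be created, along with a companion.* Suppose $\Phi$ maps a ball in the interior of $Y^\circ$ diffeomorphically onto a round ball $D$. Let $b$ be any sphere. Take a thin shell just inside $\partial D$, and the shell $N_b(S^2\times[0,\delta])$. Join the inner face of the first to the face $r=\delta$ of the second by an immersed arc which leaves each shell normally. The arc may cross anything in $\mathbb R^3$.

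Thicken the arc to a solid tube and round the corners. Two shells joined by a solid tube form a ball with two holes, and we have immersed this manifold so that it is standard near $\partial D$. Substituting it for the original ball adds two spheres to the list. One is $b$. The other, which we call $a$, is constructed from $D$ and $b$ without reference to $Y$.

Now let the manifolds be $Y_\alpha$. Remove a ball from each component and immerse the rest in $\mathbb R^3$, preserving orientation. Remove further balls so that all the lists have the same length. After translations, each $Y_\alpha^\circ$ contains a ball mapped diffeomorphically onto the same small round ball $D$.

Consider the first entry of each list. By (ii), there is a single chain $f_0,\dots,f_n$ containing all these entries. Let the entry of $Y_\alpha$ be $f_{k_\alpha}$. By (iii), create the holes $b_i,a_i$ for $1\le i\le n$ in every $Y_\alpha$. Use disjoint small balls in $D$ for different $i$, and make the same choices for every $\alpha$.

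In $Y_\alpha$, shrink $b_i$ to $f_{i-1}$ if $i\le k_\alpha$, and to $f_i$ if $i>k_\alpha$. The original entry and the new holes together form the list

$$f_0,\dots,f_n,\ a_1,\dots,a_n,$$

which is independent of $\alpha$. Repeat this for each remaining entry, using unused parts of $D$. ∎

In normal coordinates, $\Phi=N_{f_j}$ near the $j$th boundary sphere. Let $W_j\subset Y$ be the $j$th ball together with the collar $0\le r\le\delta$. We call it a *plug*. Since diffeomorphisms of $S^2$ extend over the ball, the plug and the immersion of its collar are determined by $f_j$ and $\delta$. Thus all the $Y_\alpha$ contain the same plugs, and the rest of each is immersed in $\mathbb R^3$. Related combinatorial descriptions of manifolds by finitely many local models appear in [13].

## 4. Solving the Constraints

If a three-metric $\gamma$ has scalar curvature $\mathrm{scal}(\gamma)=-2$, then $\gamma$ and $K=\gamma/\sqrt3$ solve the vacuum constraints. Witt used data of this type to show that the constraints allow every closed topology [14]. We need such metrics on the plugs, agreeing exactly near the boundary with one metric on $\mathbb R^3$.

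For that metric we take $h=\sum(\theta^i)^2$, where

$$\theta^1=\cos(\sqrt3z)\,dx+\sin(\sqrt3z)\,dy,\quad \theta^2=\sqrt3\,[-\sin(\sqrt3z)\,dx+\cos(\sqrt3z)\,dy],\quad\theta^3=dz.$$

The dual frame satisfies $[E_2,E_3]=E_1$, $[E_3,E_1]=3E_2$ and $[E_1,E_2]=0$. Hence

$$\nabla_{E_i}E_j=\mu_i\sum_k\epsilon_{ijk}E_k,\qquad\mu=(1,-1,2),\qquad \mathrm{Ric}=\mathrm{diag}(-4,4,-2).\tag{3}$$

In particular, $\mathrm{scal}(h)=-2$.

This choice allows us to use Corvino's local deformation theorem [15], in the following form due to Corvino, Eichmair and Miao ([16], Theorem 1.2, with zero change of volume).

**Deformation theorem.** *Let $(\bar\Omega,h)$ be a smooth compact Riemannian manifold with boundary. Suppose the equation*

$$\nabla^2v-(\Delta v)h-v\,\mathrm{Ric}=\kappa h,\qquad\kappa\text{ constant},\tag{4}$$

*has only the solution $v=0$, $\kappa=0$ on the interior $\Omega$. Fix a nonempty open $\Omega_0\Subset\Omega$, an integer $k\ge4$, and $0<\alpha<1$. Let $\gamma$ be a smooth metric sufficiently close to $h$ in $C^{k,\alpha}$. Let $\sigma$ be smooth, supported in $\Omega_0$, and sufficiently small in $C^{k-4,\alpha}$. Then there is a smooth metric $\gamma'$, with $\gamma'-\gamma$ compactly supported in $\Omega$, such that*

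$$\mathrm{scal}(\gamma')=\mathrm{scal}(\gamma)+\sigma,\qquad\|\gamma'-\gamma\|_{C^{k-2,\alpha}}\le c\,\|\sigma\|_{C^{k-4,\alpha}}.$$

*The constant $c$ and the smallness condition are independent of $\gamma$.*

Our $h$ satisfies the hypothesis on every ball. Eliminating $\Delta v$ with the trace of (4) gives

$$\nabla^2v=v(\mathrm{Ric}+h)-\tfrac12\kappa h.$$

Since the Ricci tensor is diagonal, the curvature components $R_{123l}$ vanish. The Ricci identity and (3) therefore give

$$0=\nabla_1\nabla_2\nabla_3v-\nabla_2\nabla_1\nabla_3v=v\,(\nabla_1\mathrm{Ric}_{23}-\nabla_2\mathrm{Ric}_{13})=(6+2)\,v.$$

Thus $v=0$, and then $\kappa=0$.

The next lemma says that any immersed collar can be filled after sufficient magnification. The strategy of following a conformal change by a local correction comes from [17].

**Lemma 2.** *Let $W$ be a compact connected three-manifold with nonempty boundary. Let $U=\partial W\times[0,1]$ be a collar, with coordinate $s=0$ on $\partial W$, and let $\phi:U\to\mathbb R^3$ be an immersion. There is an $L_0$, depending only on $\phi$, with the following property.*

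*Suppose $L\ge L_0$, and $\gamma$ is any smooth metric on $W$ equal to $(L\phi)^*h$ on $U$. Then $W$ has a smooth metric $\gamma'$ with $\mathrm{scal}(\gamma')=-2$ which equals $\gamma$ for $s\le\frac14$. Outside $U$ we have $\gamma'=u^4\gamma$, with*

$$0<u^4\le\max\{1,-\tfrac12\min\mathrm{scal}(\gamma)\}.\tag{5}$$

*Proof. Step 1: a conformal change.* Consider the problem

$$8\Delta_\gamma u=\mathrm{scal}(\gamma)\,u+2u^5,\qquad u|_{\partial W}=1.$$

Zero is a subsolution, and the fourth root of the right side of (5) is a supersolution. So there is a smooth solution between them, which is positive by the strong maximum principle. The metric $u^4\gamma$ has scalar curvature $-2$. On $U$ the equation reads

$$4\Delta u=u^5-u.\tag{6}$$

*Step 2: $u$ is close to one in the middle of the collar.* Use $L\phi$ as local coordinates. Every point with $\frac18\le s\le\frac78$ is the center of a closed coordinate ball in $U$ of Euclidean radius $\rho=c_\phi L$, where $c_\phi>0$ depends only on $\phi$. On this ball set $\zeta=1-|x|^2/\rho^2$, with $x$ measured from the center. We have $\Delta=h^{ij}\partial_i\partial_j$, and $h^{ij}$ has eigenvalues $1,\frac13,1$. Hence

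$$\Delta\zeta=-\frac{14}{3\rho^2},\qquad\frac{4(1-\zeta)}{3\rho^2}\le|\nabla\zeta|^2\le\frac4{\rho^2}.$$

At the maximum of $\zeta u$ we have $\nabla u=-u\nabla\zeta/\zeta$ and $\Delta(\zeta u)\le0$. Together with (6), this gives

$$(\zeta u)^4\le\zeta^4+8\zeta^2|\nabla\zeta|^2-4\zeta^3\Delta\zeta\le1+54/\rho^2.$$

The same upper bound therefore holds for $u^4$ at the center.

At the maximum of $\zeta^2/u$, a multiple of $\zeta^2$ touches $u$ from below. At that point

$$\frac{u^4-1}4=\frac{\Delta u}u\ge\frac{\Delta(\zeta^2)}{\zeta^2}\ge\frac1{\rho^2}\Big(\frac8{3\zeta^2}-\frac{12}\zeta\Big)\ge-\frac{27}{2\rho^2}.$$

Since $\zeta\le1$, with equality at the center, $u$ is at least as large at the center as at this point.

We conclude that $|u^4-1|\le54/\rho^2$ for $\frac18\le s\le\frac78$. By interior elliptic estimates for (6), $u-1=O(L^{-2})$ in every $C^k$ norm on $\frac14\le s\le\frac34$. The norms are taken in the coordinates $L\phi$, and the constants depend only on $\phi$ and $k$.

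*Step 3: cutting off.* Let $\chi(s)$ be a smooth cutoff which is zero for $s\le\frac25$, and one for $s\ge\frac35$ and outside $U$. Set

$$\gamma_0=[1+\chi(u-1)]^4\gamma,\qquad\eta=\mathrm{scal}(\gamma_0)+2.$$

The error $\eta$ is supported in $A=\{\frac25\le s\le\frac35\}$. Both $\eta$ and $\gamma_0-\gamma$ are $O(L^{-2})$ in every $C^k$ norm on $\frac14\le s\le\frac34$.

*Step 4: removing the error.* Since $A$ grows with $L$, we work on balls of fixed size. The metric $h$ is invariant under the lattice $\ell\mathbb Z^3$, where $\ell=2\pi/\sqrt3$. Let $\Omega_0$ and $\Omega$ be the Euclidean balls of radii $\ell$ and $2\ell$ about the origin. Choose $\beta\in C_c^\infty(\Omega_0)$ whose lattice translates sum to one.

A *cell* is a closed ball in $U$ which meets $A$ and is mapped diffeomorphically by $L\phi$ onto $p+\bar\Omega$, for some lattice point $p$. For large $L$, all cells lie in $\frac14<s<\frac34$. Moreover, each point of $A$ over $p+\bar\Omega$ lies in exactly one cell over that ball. So $\eta$ is the finite sum, over cells $Q$, of the functions $\eta_Q$ equal to $\beta(L\phi-p)\,\eta$ on $Q$ and zero elsewhere.

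Sort the cells into 125 classes according to $p$ modulo $5\ell\mathbb Z^3$. Cells in the same class are disjoint. For $i=1,\dots,125$ in turn, apply the deformation theorem to the current metric on every cell $Q$ of class $i$, with $\sigma=-\eta_Q$ and $k=k_i=254-2i$.

Inductively, before round $i$ the metric on every cell is within $O(L^{-2})$ of $h$ in $C^{k_i,\alpha}$. All cells have the same model $(\bar\Omega,h)$, so the theorem applies to all of them once $L$ is large. The change in round $i$ is $O(L^{-2})$ in $C^{k_i-2,\alpha}$, which continues the induction. Every metric in the sequence is smooth. The last has scalar curvature $\mathrm{scal}(\gamma_0)-\sum_Q\eta_Q=-2$, and it agrees with $\gamma_0$ outside $\frac14<s<\frac34$. ∎

To evolve these data we use local existence and uniqueness for the vacuum equations [18]. Near any compact part of a smooth initial data set, there is for small $|t|$ a vacuum metric $-dt^2+\gamma(t)$ inducing the data. If two data sets agree near a compact set, then these metrics agree over that set for small $|t|$.

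## 5. Solutions on Every Cobordism

We now prove Theorem 1. If $M$ is orientable, orient it, and orient its ends so that $\partial M=S'-S$. Otherwise, orient $S$ and $S'$ arbitrarily.

Lemma 1 gives common plugs $W_1,\dots,W_m$, where repeated entries are counted separately. Apply Lemma 2 to all of them with the same $L$, and absorb $L$ into the immersions. Each $W_j$ now has a metric $\gamma_j$ of scalar curvature $-2$ and a collar immersion $\phi_j$, with $\gamma_j=\phi_j^*h$ for $s\le\frac14$.

Evolve $h$, which descends to a three-torus, and evolve each $\gamma_j$ after extending it slightly by $\phi_j^*h$. On a common interval $I=(-2\varepsilon,2\varepsilon)$ we obtain vacuum spacetimes $\mathbb R^3\times I$ and $W_j\times I$, with

$$\gamma_j(t)=\phi_j^*h(t)\quad\text{on }V_j=\{0<s<\tfrac15\}\subset W_j.\tag{7}$$

**The target space.** The plugs cannot be glued directly to $\mathbb R^3$ to form a manifold, but they can be after adding four dimensions. The result plays the role of a classifying space for foliations in the sense of Haefliger and Pasternack [19]. We need none of their theorems.

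Let $B$ be the open unit ball in $\mathbb R^4$. Write a point of $V_j$ as $x=(p,s)$, with $p$ a unit vector in $\mathbb R^3$. Define

$$\psi_j(x)=\Big(\frac{\lambda\,p}{\frac15-s},\,3j\Big)\in\mathbb R^4,\qquad G_j(x,\xi)=\big(\phi_j(x),\ \psi_j(x)+\xi\big).\tag{8}$$

The map $G_j:V_j\times B\to\mathbb R^7$ is a local diffeomorphism. Since $\phi_j$ immerses a compact collar, distinct points with the same image under $\phi_j$ are a definite distance apart. For large $\lambda$, their images under $\psi_j$ are more than 2 apart. So $G_j$ is an open embedding. The last coordinate keeps the images for different $j$ disjoint.

Let $P$ be $\mathbb R^7$ with each $\mathrm{int}\,W_j\times B$ glued on by $G_j$. This manifold is Hausdorff. Indeed, if a sequence in $V_j\times B$ converges in $\mathrm{int}\,W_j\times B$ to a point outside $V_j\times B$, then $s\to\frac15$ and its image in $\mathbb R^7$ goes to infinity.

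The pieces of $P$ are contractible, and each overlap has the homotopy type of $S^2$. So $P$ has the homotopy type of a wedge of $m$ three-spheres:

$$\pi_1(P)=\pi_2(P)=0,\qquad\pi_3(P)=H_3(P)\cong\bigoplus_jH_2(V_j)=\mathbb Z^m.\tag{9}$$

The isomorphism is the Mayer–Vietoris boundary map.

**Fields on the target.** Let $q_0:\mathbb R^7\to\mathbb R^3$ and $q_j:\mathrm{int}\,W_j\times B\to W_j$ be the projections. On overlaps, $q_0=\phi_j\circ q_j$. Hence $\nu=TP/\ker dq$ is a well defined oriented bundle of rank three, and by (7) it has a metric for each $t$. It is trivial, because $P$ is homotopy equivalent to a wedge of three-spheres and $\pi_2(SO(3))=0$.

Choose an oriented orthonormal coframe $e^1,e^2,e^3$ for $\nu$, smooth in $t$, and put $e^0=dt$. These are four everywhere independent one-forms on $P\times I$.

On each piece we have $e=\Lambda\,q^*\hat e$, where $\hat e$ is a tetrad for the corresponding vacuum spacetime and $\Lambda$ is a smooth Lorentz matrix. If $\hat\omega$ is the Levi-Civita connection of $\hat e$, set

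$$\omega=\Lambda(q^*\hat\omega)\Lambda^{-1}+\Lambda\,d\Lambda^{-1}.$$

This is independent of the choice of $\hat e$, so by (7) the definitions agree on overlaps. Locally, $(e,\omega)$ is a Lorentz transform of the pull back of a vacuum solution. It therefore satisfies (1) and the identities in (d) on $P\times I$. The functions $C^{ab}{}_{cd}$ agree on overlaps because the $e^a$ are independent.

**The map on the boundary.** Define $F:S\to P$ by $F(x)=(x,0)$ on each $\mathrm{int}\,W_j$. On the rest of $S$ put $F=(\Phi,\psi)$, where $\psi$ is any smooth extension of the $\psi_j$. These definitions fit together by (8). Each $q\circ F$ is an orientation preserving local diffeomorphism, so the $F^*e^i$ form an oriented coframe on $S$.

Each plug occurs exactly once in $S$. Naturality of the Mayer–Vietoris sequence therefore gives $F_*[S]=(1,\dots,1)$. The same construction applies to $S'$, and so

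$$F_*[S]=F_*[S']\quad\text{in }H_3(P).\tag{10}$$

**Extension over $M$.** Triangulate $M$. By (9), $F$ extends over the three-skeleton. The only remaining obstruction lies in $H^4(M,\partial M;\mathbb Z^m)$. It is represented by the cocycle assigning to each four-simplex the homology class of the image of its boundary.

Since $M$ is connected, this cohomology group is $\mathbb Z^m$ if $M$ is orientable and $\mathbb Z_2^m$ if it is not. The identification is made by summing over the four-simplices. In the sum the interior faces cancel, leaving $F_*[S']-F_*[S]$, reduced modulo two in the second case. This vanishes by (10). Thus the boundary map extends to $F:M\to P$. We may take $F$ smooth and constant along the lines of a collar of $\partial M$.

Choose a function $t$ with the values prescribed in (b) and with $dt\ne0$ on $\partial M$. Pull back $(e,\omega)$ by $(F,t):M\to P\times I$. The result solves (1) and satisfies (a), (b) and (d).

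**General position.** The map $e:T(P\times I)\to\mathbb R^4$ is onto at every point. Hence the one-jets of maps $M\to P\times I$ for which the pulled back tetrad has rank $4-r$ form a submanifold of codimension $r^2$. By Thom's jet transversality theorem [20], a small perturbation of $(F,t)$, supported away from $\partial M$, makes its one-jet transverse to these submanifolds for all $r\ge1$. Rank three then occurs on a hypersurface, rank two on a finite set, and lower rank nowhere. The new fields are still pull backs, and (a), (b) and (d) persist. This proves Theorem 1. ∎

Here are some examples and consequences.

*Splitting spheres and single wormholes.* Taking $M$ to be $S^4$ with three balls removed gives $S^3\to S^3\sqcup S^3$. Attaching one handle to $S^3\times[0,1]$ gives $S^3\to S^1\times S^2$. Both transitions are excluded from the covering construction of [7], and both are forbidden for invertible metrics by the rule of [5].

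*Final universes which are not locally identical.* Suppose $S'=S_1'\sqcup S_2'$. In Lemma 1, choose the ball over $D$ to lie in $S_1'$. Add one more hole to both lists by removing a small round ball over an unused part of $D$. Fix $L$, and fill all the other plugs. This determines the geometry of $S_2'$ at $t=0$.

On the last plug, let $\gamma$ be $h$ plus a perturbation supported outside the collar. Take a cut off plane wave of frequency $N$ and amplitude $N^{-5/2}$, transverse and traceless at one point. As $N\to\infty$, the perturbation tends to zero in $C^2$, while the maximum norm of the Cotton tensor grows like $N^{1/2}$. By (5), $u^4\le2$ for large $N$. The conformal change multiplies the norm of the Cotton tensor by $u^{-6}$. So for large $N$ this norm somewhere on $S_1'$ exceeds its maximum on $S_2'$. The inequality persists at $t=\varepsilon$ if $\varepsilon$ is small. The two final spaces are then not locally isometric, which confirms Horowitz's suggestion.

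*One past with many futures.* Lemma 1 applies to any finite collection of spaces. So, given a connected $S$ and finitely many cobordisms as in Theorem 1 starting at $S$, we can use one target $P$ and one map $S\to P$ for all of them. A single set of initial data then evolves through every one of these cobordisms.

*Creation of a single universe.* If $M$ is not orientable, Theorem 1 also holds with $S$ empty. Start with an immersion of $S'$ with an even number of holes. Using (iii), arrange that two disjoint balls map onto the same ball $D$. Divide the holes into two equal groups, assign one of the two balls to each, and run the proof of Lemma 1 on the two groups. The plugs now occur in identical pairs. Build $P$ with one plug from each pair. Then $F_*[S']=(2,\dots,2)$, so the obstruction in $\mathbb Z_2^m$ vanishes.

## 6. Solutions Degenerate Only on Surfaces

The local move used for Theorem 2 is the familiar trousers construction multiplied by a surface [7, 21]. What must be shown is that one set of vacuum data can support enough of these moves to join any two topologies.

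**The move.** Let $Y$ be closed and oriented, with a metric of scalar curvature $-2$. Suppose two disjoint closed connected surfaces $\Sigma_1,\Sigma_2\subset Y$ have collars $\Sigma\times(-\delta,\delta)$, identified by an orientation preserving isometry. Cut along both surfaces, and glue the negative side of each to the positive side of the other. This *exchange* gives a manifold $Y'$ with a smooth metric of scalar curvature $-2$. It can be undone by another exchange.

By local uniqueness, the evolutions of $Y$ and $Y'$ agree on corresponding pieces for a short time. Choose $t_0$ within that time. Glue the part $t\le t_0$ of the first evolution to the part $t\ge t_0$ of the second, identifying all copies of $\Sigma$ at $t_0$.

Let $s$ be the collar coordinate. Around $\Sigma$, two lower and two upper half discs of the $(s,t)$ plane are joined in a cycle. They form one disc, with a complex coordinate $w$ satisfying

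$$w^2=s+i(t-t_0).\tag{11}$$

With $w$ as a coordinate, the glued space is a smooth oriented cobordism from $Y$ to $Y'$. Near $\Sigma$, its metric is the pull back of a vacuum metric by (11). This tensor is smooth, and degenerate only at $w=0$. Any finite sequence of exchanges can be carried out at successive times within one short interval. It remains to find such a sequence from $S$ to $S'$.

**Changing the number of components.** Let $X=S^1\times S^2$, and let $X_n$ be its connected $n$-fold cover. For any metric on $X$, an exchange along two suitable lifts of $\{\mathrm{pt}\}\times S^2$ turns $X_{a+b}$ into $X_a\sqcup X_b$.

Choose a large $d$. Let $\tilde S$ and $\tilde S'$ be disjoint unions of such covers, each of total degree $d$, with as many components as $S$ and $S'$ respectively. Both are obtained from $X_d$ by exchanges.

**Changing each component.** By the Lickorish–Wallace theorem [22], any closed connected oriented three-manifold is obtained from any other by integral surgery on a link. Choose links in the components of $\tilde S$ and $\tilde S'$ which produce the components of $S$ and $S'$. Adding a separate unknot with framing one does not change the result of a surgery. So we may assume that each link has an even number of knots, and group them in pairs.

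After a small isotopy, all these knots project to disjoint embedded knots in $X$. Surround the projections by disjoint solid tori, which lift diffeomorphically to neighborhoods of the original knots.

For each pair, let $(a,b)$ and $(a',b')$ be the meridians and surgery curves on the two boundary tori, oriented so that $a\cdot b=a'\cdot b'=1$. There is an orientation preserving diffeomorphism between collars of these tori which takes inside to inside and sends

$$a\mapsto b',\qquad b\mapsto-a'.\tag{12}$$

Embed the first collar in $\mathbb R^3$, and use this diffeomorphism to embed the second with the same image.

Cut $X$ along all the tori, and apply Lemma 2 to every piece with a common $L$. Near each torus the metrics on both sides are pulled back from $h$ by the same map, so they join smoothly. We obtain a metric of scalar curvature $-2$ on $X$ for which the maps (12) are isometries of smaller collars.

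Lift this metric to the covers. An exchange along the tori surrounding a pair of knots interchanges the two solid tori. By (12), it attaches the meridian of each along the surgery curve of the other, and so performs both surgeries. We therefore have a sequence of exchanges

$$S\to\tilde S\to X_d\to\tilde S'\to S',$$

all along spheres or tori. The resulting cobordism is connected because $X_d$ is. This proves Theorem 2. ∎

These metrics also solve (1) in local Lorentz frames. Unlike in Theorem 1, no global tetrad is claimed.

## 7. What Can Still Forbid Topology Change?

Once degenerate tetrads are admitted, the vacuum equations impose no selection rule on transitions between nonempty closed orientable spaces. They also place no restriction on the interpolating manifold. Requiring the metric to be invertible outside a set of codimension two still allows every pair of initial and final topologies.

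Three questions remain open here. First, the initial data were constructed for the purpose, and I have not shown that arbitrary data can undergo a prescribed transition. Second, the method does not create a single connected universe on an orientable $M$, since in that case the obstruction $F_*[S']$ is nonzero.

Third, nothing has been proved about quantum amplitudes. The solutions of Theorem 2 have the trousers geometry transverse to each degenerate surface, so the divergent particle production found by Anderson and DeWitt [23] may well occur in them. Whether a similar effect suppresses the solutions of Theorem 1 requires a separate analysis.
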